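# Webs of type Q at roots of unity and in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Davidson and Kujawa gave a presentation by webs of the category generated by the symmetric powers of the natural $U_q(\mathfrak q_n)$-module and their duals, for $q$ an indeterminate. We determine exactly when this theorem survives specialization. Over any field of characteristic $\ne2$, the web functor is full if and only if $[n]_{q^2}!\neq0$. In that case its kernel is still generated by one relation on $(n+1)(n+2)/2$ strands. The condition does not depend on the tensor degree, and semisimplicity is not assumed.

## 1. Results

Let $\Bbbk$ be a field of characteristic $\neq2$, let $q\in\Bbbk^\times$, and put $z=q-q^{-1}$. Write $[k]_t=t^{k-1}+t^{k-3}+\dots+t^{1-k}$, and set
$$e=\min\{k\ge1:[k]_{q^2}=0\}\in\{2,3,\dots,\infty\},\qquad D=D_n=\tfrac12(n+1)(n+2).$$
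If $q^4\ne1$, then $e$ is the order of $q^4$. If $q^4=1$, then $e$ is the characteristic, or $\infty$ in characteristic zero.

Let $U=U(n)$ be the specialization to $(\Bbbk,q)$ of the Lusztig form of $U_v(\mathfrak q_n)$. Its natural module $V=V_n$ has basis $v_a$, $a=\pm1,\dots,\pm n$. The parity $|a|$ of $v_a$ is odd exactly when $a<0$. With $\varphi(a,b)=(-1)^{|b|}\delta_{a=\pm b}$, put
$$T(v_a\otimes v_b)=(-1)^{|a||b|}q^{\varphi(a,b)}v_b\otimes v_a+\delta_{a<b}\,z\,v_a\otimes v_b+\delta_{-a<b}(-1)^{|b|}z\,v_{-a}\otimes v_{-b}$$
and $c(v_a)=(-1)^{|a|}v_{-a}$. These operators define an action of the Hecke–Clifford superalgebra,
$$\psi_d:\mathrm{HC}_d\longrightarrow\operatorname{End}_U(V^{\otimes d}).$$

Let $R=\operatorname{im}(T-q)\subset V^{\otimes2}$. The quantum symmetric algebra $S=\bigoplus S^a$ is the quadratic algebra on $V$ with relations $R$. Its Koszul dual coalgebra $\Lambda$ has components $\Lambda^a=\bigcap_iV^{\otimes i}\otimes R\otimes V^{\otimes(a-i-2)}$. For a composition $\mu$, put $S^\mu=S^{\mu_1}\otimes S^{\mu_2}\otimes\cdots$, and define $\Lambda^\mu$ likewise.

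Let $\mathcal Q$ be Savage's quantum isomeric supercategory [Sa] over $\Bbbk$, with parameter $z$. It is presented by thin oriented strands, crossings, cups, caps and a dot. Let $\mathbf{Web}$ be obtained from $\mathcal Q$ by adjoining the image $\uparrow_a$ of the clasp idempotent (the Hecke symmetrizer on $a$ strands) and its dual $\downarrow_a$. We do this for every $a$ for which the clasp is defined, that is, for $[a]_q!\ne0$.

Let $\mathbf{Mod}_n$ be the full subcategory of $U$-supermodules whose objects are tensor products of the corresponding $S^a$ and $(S^a)^*$. The operators above define a monoidal functor $\Psi_n:\mathbf{Web}\to\mathbf{Mod}_n$. Over $\mathbb C(v)$ these are the categories and the functor of [BDK]; see §2.

### Previous results

The main theorem of [BDK], which builds on [Ol, BGJKW], concerns $q=v$ and $\Bbbk=\mathbb C(v)$ or $\mathbb C((v))$. It states that $\Psi_n$ is full, and that its kernel is the tensor ideal generated by $e_{\lambda(n)}$. Here $e_{\lambda(n)}$ is any nonzero even element of the block of $\mathrm{HC}_D$ labelled by $(n+1,n,\dots,1)$. The later first fundamental theorems of Savage [Sa] and Chang–Wang [CW] are also over $\mathbb C(v)$.

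For $q=1$ in characteristic $p$, Brundan and Kleshchev [BK] treat the stable range $d\le n$. The integral theory in [DW1, DW2, GLL, CLZ, FS] describes $U$ and the Schur superalgebra. I know of no earlier result that gives the surjectivity or the kernel of $\psi_d$, for fixed $n\ge2$ and all $d$, when $e<\infty$.

For $GL(m|n)$ with $mn\neq0$ in odd characteristic $p$, Coulembier, Etingof, Kleshchev and Ostrik [CEKO] proved that surjectivity in all degrees requires $m+n<p$. They left sufficiency open. We prove both directions in type Q.

### New results

**Theorem A.** For $n\ge1$ the following are equivalent.

1. $n<e$, that is, $[n]_{q^2}!\ne0$.
2. $\psi_d$ is surjective for every $d$.
3. $\Psi_n$ is full.

If these hold, then $e_{\lambda(n)}$ can be chosen with coefficients in $\mathbb Z[v^{\pm1}]$ so that its specialization $\mathsf r_n$ gives an equivalence of monoidal supercategories
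$$\mathbf{Web}/\langle\mathsf r_n\rangle\xrightarrow{\ \sim\ }\mathbf{Mod}_n .$$
Moreover, $\dim\operatorname{End}_U(V^{\otimes d})$ then has its generic value for every $d$.

If $e\le n$, then $\psi_d$ is neither injective nor surjective for $2e+\binom n2\le d<D$.

Thus, over $\mathbb C$, the only exceptional parameters are those for which $q^4$ has order between $2$ and $n$. At $q=1$, the Sergeev superalgebra gives all endomorphisms of all tensor powers in odd characteristic $p$ if and only if $p>n$.

Fullness comes from the following stronger statement, in which the labels are unrestricted.

**Theorem B.** Suppose $n<e$. For all compositions $\lambda,\mu$ and all $N\ge n$, restriction
$$\operatorname{Hom}_{U(N)}(\Lambda^\lambda,S^\mu)\longrightarrow\operatorname{Hom}_{U(n)}(\Lambda^\lambda,S^\mu)$$
is surjective. Also, $\operatorname{Ext}^{>0}(\Lambda^\lambda,S^\mu)=0$ in the category of polynomial $U(n)$-supermodules.

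The proof uses a Koszul complex to reduce any $\mu$ with a part larger than $n$ to lower degrees. When $n<e$, a highest weight with all parts at most $n$ is strict, so it has at most $n$ parts. For such $\mu$ the theorem is immediate.

Three ideas are borrowed. The resolutions in §4 are modelled on the theory of FI-modules [SS]. Using the shape of highest weights to bound degrees was suggested by [DM]. The passage from non-injectivity to non-surjectivity follows [CEKO].

## 2. Quoted facts

**(F1) The generic case** [BDK, §3 and §8; Ol; BGJKW]. Over $\mathbb C(v)$, the map $\psi_d$ is surjective. The algebra $\mathrm{HC}_d$ is a sum of simple superalgebras indexed by the strict partitions of $d$, and $\ker\psi_d$ is the sum of those with more than $n$ parts. The image of $U$ in $\operatorname{End}(V^{\otimes d})$ has the same dimension as the degree $d$ part of a free supercommutative algebra on $n^2$ even and $n^2$ odd generators.

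Under specialization, the rank of a matrix can only decrease, and the dimension of a centralizer can only increase.

**(F2) The Lusztig form** [DW1, §8; CLZ]. We have $U=U^-U^0U^+$. Here $U^+$ is generated by the $E_i^{(b)},\bar E_i$, and $U^-$ by the $F_i^{(b)},\bar F_i$. The algebra $U^0$ is generated by Lusztig's even Cartan elements and the odd elements $\bar K_i$. The weight $b\alpha_1$ part of $U^+$ is spanned by $E_1^{(b)}$ and $E_1^{(b-1)}\bar E_1$, and similarly for $U^-$.

On vectors of weight $\lambda$, the defining relations [BDK, §4] give
$$\begin{aligned}
\bar K_i\bar K_j+\bar K_j\bar K_i&=2\delta_{ij}[\lambda_i]_{q^2},\\
E_i\bar F_i-\bar F_iE_i&=q^{-\lambda_{i+1}}\bar K_i-q^{-\lambda_i}\bar K_{i+1},\\
\bar K_iF_i^{(b)}-q^bF_i^{(b)}\bar K_i&=-q^{\lambda_i}F_i^{(b-1)}\bar F_i .
\end{aligned}\tag{1}$$
The Hopf superalgebra $U$ is generated by the Lusztig form for $\mathfrak{gl}_n$ and by $\bar K_1$, with $\Delta\bar K_1=\bar K_1\otimes K_1+K_1^{-1}\otimes\bar K_1$.

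**(F3) Diagrams** [Sa]. We have $\operatorname{End}_{\mathcal Q}(\uparrow^{\otimes d})=\mathrm{HC}_d$, of dimension $2^dd!$.

The generic functor $\Psi_n$ is given on $\mathcal Q$ by matrices over $\mathbb Z[v^{\pm1}]$. In particular, the mixed crossings that must be inverted are triangular with units on the diagonal [BDK, §8.1]. So $\Psi_n$ specializes to $\Bbbk$.

Crossings, cups and caps identify every morphism space of $\mathcal Q$ with some $\operatorname{Hom}(\uparrow^{\otimes d},\uparrow^{\otimes d'})$. We call this *bending*. It commutes with $\Psi_n$ and preserves tensor ideals. For $d\ne d'$ these spaces vanish, both for diagrams and for modules.

Over $\mathbb C(v)$, the relations of $\mathcal Q$ hold in the web category of [BDK], after rescaling the dot by $\sqrt{-1}$. That category also has $\operatorname{End}(\uparrow^{\otimes d})=\mathrm{HC}_d$, and its thick strands are images of clasps. By bending, it is equivalent to $\mathbf{Web}$.

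## 3. Polynomial modules

Let $\Sigma(n,d)=\operatorname{End}_{\mathrm{HC}_d}(V^{\otimes d})$, with weight idempotents $1_\lambda$ for $\lambda\in\mathbb N^n$. Then $A=A(n)=\bigoplus_d\Sigma(n,d)^*$ is a superbialgebra, with counit $\epsilon$. It is generated by the matrix coefficients $t_{ab}=\pm t_{-a,-b}$ of $V$. It is graded by row weight and by column weight, which record the absolute values of $a$ and $b$.

Let $\mathcal P_n$ be the category of right $A$-supercomodules. We write $X_\lambda$ for a weight space of $X$ and $X_{(d)}$ for its part of degree $d$. Parity shifts are suppressed throughout: Hom and Ext include both parities, and a sum of copies of a module may include shifted copies.

**Lemma 1.** In any fixed order, the ordered monomials in the $t_{ab}$ with $a>0$, with odd generators occurring at most once, form a basis of $A$. Each row generates a copy of $S$. The algebra $S$ is Koszul, and its ordinary Ext space $\operatorname{Ext}^*_S(\Bbbk,S)$ is spanned by one class $\omega$, of cohomological degree $n$ and weight zero. The last sentence also holds for the algebra generated by a column.

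*Proof.* For $a\ge b>0$ we have $(v_a^*\otimes v_b^*)T=q^{\delta_{ab}}v_b^*\otimes v_a^*$. Hence
$$q^{\delta_{ab}}t_{bk}t_{al}=\pm q^{\varphi(k,l)}t_{al}t_{bk}+\delta_{k<l}\,z\,t_{ak}t_{bl}\pm\delta_{-k<l}\,z\,t_{a,-k}t_{b,-l}.$$
Give $t_{ab}$ filtration degree $ab$. Suppose that $a>b$, or that $a=b$ and $k>l$. The last two terms, when present, have degree lower than the left side, by $(a-b)(l-k)$ and $(a+b)(k+l)$ respectively.

The cases $a=b$, $k=l$ give $zt^2=(q+q^{-1})t^2=0$ for each odd generator $t$. So $t^2=0$.

In the associated graded algebra the generators therefore commute up to nonzero scalars, and ordered monomials span. By (F1) and specialization they are independent. For $a=b$ the displayed relations are exactly those of $S$, so each row generates a copy of $S$.

A row or column algebra is a PBW algebra, hence Koszul. Its associated graded algebra is a twisted tensor product of $n$ copies of $\Bbbk[x]$ and $n$ copies of $\Bbbk[\xi]/(\xi^2)$. For the $i$-th copies, $\operatorname{Ext}^*(\Bbbk,-)$ applied to the algebra is one-dimensional. It has degree $1$ and weight $-\varepsilon_i$ for $\Bbbk[x]$, and degree $0$ and weight $\varepsilon_i$ for $\Bbbk[\xi]/(\xi^2)$. The spectral sequence of the filtered Koszul complex thus has a one-dimensional first page. ∎

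The part of $A$ of row weight $\mu\in\mathbb N^n$ is $S^\mu$. So $S^\mu$ is injective, and $\operatorname{Hom}(X,S^\mu)=X_\mu^*$. Reordering the rows shows that $S^\mu$ does not depend on the order of the parts of $\mu$. Thus weight multiplicities are symmetric.

For $\lambda\in\mathbb N^n$, put $w_\lambda=v_{-1}^{\otimes\lambda_1}\otimes\dots\otimes v_{-n}^{\otimes\lambda_n}\in\Lambda^\lambda$. The subcomodule it generates is dual to the part of $A$ of column weight $\lambda$. By Lemma 1 this has the same dimension as $\Lambda^\lambda$. So $\Lambda^\lambda\cong\Sigma(n,d)1_\lambda$ is projective, and evaluation at $w_\lambda$ gives $\operatorname{Hom}(\Lambda^\lambda,X)=X_\lambda$.

In particular,
$$\operatorname{End}_{\mathcal P_N}(V_N^{\otimes d})=\mathrm{HC}_d\qquad(N\ge d).\tag{2}$$
Indeed, the formulas for $T$ and $c$ show that $w_{(1^d)}$ generates its weight space over $\mathrm{HC}_d$, and this weight space has dimension $2^dd!$.

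**Lemma 2.** The map $U\to\Sigma(n,d)$ is surjective. Hence $\mathcal P_n$ is a full subcategory of the category of $U$-supermodules.

*Proof.* The image contains the $1_\lambda$. So we must show that $Uw_\lambda=\Lambda^\lambda$.

First consider $\Lambda^a$. Project onto the words whose indices have increasing absolute value. By Lemma 1, this identifies $(\Lambda^a)_\nu$ with $\bigotimes_i\Lambda^{\nu_i}(V_1)$. For $r>0$, the space $\Lambda^r(V_1)$ has basis $w_r,\bar K_1w_r$.

Divided powers move a zero entry of $\nu$ past a neighbour bijectively. From weight $(r+s,0,\dots)$ to weight $(r,s,\dots)$, the operator $F_1^{(s)}$ acts as a power of $q$ times deconcatenation. On the first two factors, its image is spanned by
$$w_r\otimes w_s\qquad\text{and}\qquad q^s\bar K_1w_r\otimes w_s\pm q^{-r}w_r\otimes\bar K_1w_s .$$
Now $\bar K_1$ acts on the first factor only, and applying it yields all four basis vectors. By induction on the number of nonzero entries of $\nu$, each $v_{-i}^{\otimes a}$ generates $\Lambda^a$.

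In general, use induction on $n$, and then on $k$ for $\lambda=(\lambda_1,\dots,\lambda_k)$ with $2\le k\le n$. Put $\lambda'=(\lambda_1,\dots,\lambda_{k-1})$. Let $U'$ be the Hopf subalgebra generated by $U(n-1)$, the even Cartan elements and the $F_{n-1}^{(b)}$. It preserves the line through $y=v_{-n}^{\otimes\lambda_k}$, and it contains $U^-$ by (1).

We have $U^0U^+w_{\lambda'}\subset\Lambda^{\lambda'}(V_{n-1})=U(n-1)w_{\lambda'}$. Hence $U'w_{\lambda'}=Uw_{\lambda'}=\Lambda^{\lambda'}$. Divided powers of $F_k,\dots,F_{n-1}$ carry $w_\lambda$ to $w_{\lambda'}\otimes y$. So $Uw_\lambda$ contains $\Lambda^{\lambda'}\otimes y$. This generates $\Lambda^\lambda$, because $y$ generates $\Lambda^{\lambda_k}$ and $U$ has a bijective antipode. ∎

**Lemma 3.**

(a) A maximal weight of a nonzero homogeneous object of $\mathcal P_N$ is a partition whose repeated positive parts are all at least $e$.

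(b) If $n<e$, every finite-dimensional injective in $\mathcal P_N$ is a summand of a sum of modules $S^\nu$, where each $\nu$ has at most $n$ parts or has $\nu_1>n$.

(c) For finite-dimensional $X\in\mathcal P_N$, we have $X\otimes V\cong V\otimes X$.

*Proof.* (a) By symmetry, a maximal weight $\nu$ is a partition. If $\nu_i=\nu_{i+1}$, then neither $\nu+\alpha_i$ nor $\nu-\alpha_i$ is a weight. By (1), $\bar K_i=\bar K_{i+1}$ on the $\nu$-weight space. These operators anticommute, so $[\nu_i]_{q^2}=0$.

(b) The injective hull of a simple module with maximal weight $\nu$ is a summand of $S^\nu$. If $\nu_1\le n$, then $\nu$ is strict by (a), so it has at most $n$ parts.

(c) The isomorphism $T_1\cdots T_r:V^{\otimes r}\otimes V\to V\otimes V^{\otimes r}$ intertwines the actions of $\mathrm{HC}_r$ on $V^{\otimes r}$. Its matrix entries with respect to the factor $V$ therefore lie in $\Sigma(N,r)$. So it descends to all subquotients of sums of copies of $V^{\otimes r}$. ∎

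**Truncation.** For $N\ge n$, let $\pi:\mathcal P_N\to\mathcal P_n$ retain the weights in $\mathbb N^n$. This functor is exact and monoidal, and it sends $S^a$ to $S^a$ and $\Lambda^a$ to $\Lambda^a$. Let $\sigma$ be its right adjoint. Then
$$(R^i\sigma Y)_\lambda=\operatorname{Ext}^i_{\mathcal P_n}(\Lambda^\lambda,Y)\quad(\lambda\in\mathbb N^N),\qquad\sigma S^\mu=S^\mu\quad(\mu\in\mathbb N^n).\tag{3}$$

Write $\pi',\sigma'$ for the corresponding functors between $\mathcal P_n$ and $\mathcal P_{n-1}$. Call $Y\in\mathcal P_n$ *sincere* if $\pi'Y=0$. By symmetry, this means that all entries of all weights of $Y$ are positive.

## 4. Modules over the symmetric algebra

This section makes no assumption on $e$.

From now on, an *$S$-module* is a left $S$-module in $\mathcal P_n$, and $R\mathrm{Hom}_S$ refers to this category. We identify $S$ with the first row of $A$. Any $X\in\mathcal P_n$ is an $S$-module on which $V$ acts by zero.

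We have $R\mathrm{Hom}_S(S\otimes X,M)=R\mathrm{Hom}(X,M)$. So, for $M$ bounded below, the Koszul resolution of $X$ shows that
$$R\mathrm{Hom}_S(X,M)\text{ is filtered with pieces }R\mathrm{Hom}(\Lambda^i\otimes X,M)[-i],\quad i\ge0.\tag{4}$$

**Lemma 4.** Let $X,Y\in\mathcal P_n$ be finite-dimensional. Suppose that $X=\Lambda^\lambda$ with $\lambda\in\mathbb N^{n-1}$, or that $Y=S^\mu$ with $\mu\in\mathbb N^{n-1}$. Then $R\mathrm{Hom}_S(X,S\otimes Y)=0$.

*Proof.* After resolving the other argument, we may assume that $X=\Lambda^\lambda$ and $Y=S^\mu$, with $\lambda,\mu\in\mathbb N^n$ and one of them in $\mathbb N^{n-1}$.

The pieces in (4) are $R\mathrm{Hom}(\Lambda^{(i,\lambda)},S^{(j,\mu)})$. In each, the source is projective or the target is injective. So only Hom survives, and it can be computed in rank $n+1$. Evaluation at $w_{(i,\lambda)}$ identifies it with the part of $A(n+1)$ of row weight $(j,\mu)$ and column weight $(i,\lambda)$.

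The differential becomes left multiplication by $\pm t_{1,-1}$. This is exact, by Lemma 1 with $t_{1,-1}$ placed first. ∎

**Lemma 5.** Let $Y\in\mathcal P_n$ be finite-dimensional of degree $m$.

(a) There is a complex of $S$-modules
$$Z=(S\otimes Y\to I^0\to I^1\to\cdots),$$
with $S\otimes Y$ in position $0$, whose cohomology lies in polynomial degrees $\le m$. Each $I^j$ is a finite sum of modules $S\otimes S^\mu$ with $\mu\in\mathbb N^{n-1}$ and $|\mu|\le m$.

(b) If $Y$ is sincere, then the subcomplex $Z_{\ge m}$ of polynomial degrees $\ge m$ satisfies $Z_{\ge m}\simeq Y[-n]$. The resulting morphism $\eta_Y:Y[-n]\to S\otimes Y$ in the derived category is natural in $Y$, and $\eta_{Y\otimes V}=\eta_Y\otimes1_V$.

*Proof.* **Step 1: a natural map.** Let $F$ be a finitely presented $S$-module. Put $\bar F=\Bbbk\otimes_SF$, where $S$ acts on $\Bbbk$ through $\epsilon$. Thus $v_1$ acts by $1$ and the other generators by $0$. The finite-dimensional superspace $\bar F$ is graded by the last $n-1$ weight coordinates.

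The coaction gives a morphism of $S$-modules $F\to\bar F\otimes A$, with $\bar F$ serving as a multiplicity space. Since $A=\bigoplus_{\mu\in\mathbb N^{n-1}}S\otimes S^\mu$, comparing weights shows that it is a morphism
$$\phi_F:F\longrightarrow I(F):=\bigoplus_{\mu\in\mathbb N^{n-1}}\bar F_\mu\otimes S\otimes S^\mu .$$

**Step 2: $\ker\phi_F$ is finite-dimensional.** Apply $\epsilon$ to the factors $S^\mu$. This gives an $S$-linear map $\phi'_F:F\to\bar F\otimes S$. It preserves weights if $\bar F_\mu$ is given weight $(0,\mu)$.

Suppose that $F=S\otimes X$, so that $\bar F=X$. For $x\in X$ of weight $(k,\mu)$, the counit axiom gives
$$\phi'_F(x)=x\otimes v_1^k+x'\otimes v_1^{k-1}v_{-1}+(\text{terms in }\bar F_{\mu'}\otimes S\text{ with }|\mu'|<|\mu|).$$
Here $x'\in\bar F_\mu$, and the second term is absent if $k=0$.

Use the PBW basis of $S$ with $v_1,v_{-1}$ placed last. We have $v_{-1}v_1=q^2v_1v_{-1}$ and $v_{-1}^2=0$. So for $j>k$, right multiplication by $v_1^k$ is a bijection $S_{(j-k,\nu)}\to S_{(j,\nu)}$. The second term raises the exponent of $v_{-1}$, and the remaining terms lower $|\mu|$. By triangularity, $\phi'_F$ is bijective on every weight space whose first coordinate exceeds the degrees occurring in $X$.

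The source and target of $\phi'_F$ are right exact in $F$. So for any finitely presented $F$, the first coordinates of the weights of $\ker\phi_F$ are bounded. By symmetry all coordinates are bounded, which proves the claim.

**Step 3: the complex.** Put $F^0=S\otimes Y$, $I^j=I(F^j)$ and $F^{j+1}=\operatorname{coker}\phi_{F^j}$. Inductively, $\bar F^j_\mu\neq0$ implies $|\mu|\le m$. If $Y$ is sincere, it implies $|\mu|<m$. Each $H^j(Z)=\ker\phi_{F^j}$ is finite-dimensional.

**Step 4: the degree bound.** For a bounded below complex $M$ of $S$-modules, let $\mathcal E_r(M)$ be the total Koszul complex $\bigoplus_i\operatorname{Hom}_\Bbbk(\Lambda^i,M_{(r+i)})[-i]$. By Lemma 1, the only cohomology of $\mathcal E_r(S\otimes X)$ is $\omega\otimes X_{(r)}$, in position $n$. So $\mathcal E_r(Z)$ is acyclic for $r>m$.

Suppose some $H^j(Z)$ is nonzero in a degree $>m$. Take the least such $j$, and let $r$ be the top degree of $H^j(Z)$. Then
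$$H^j\mathcal E_r(Z)=\ker\big(H^j(Z)_{(r)}\to\operatorname{Hom}_\Bbbk(V,H^j(Z)_{(r+1)})\big)=H^j(Z)_{(r)}\ne0 .$$
This contradiction proves (a).

**Step 5: sincere modules.** Let $Y$ be sincere. The projections
$$Z_{(m)}\longleftarrow\mathcal E_m(Z)\longrightarrow\mathcal E_m(S\otimes Y)=\mathcal E_0(S)\otimes Y$$
are quasi-isomorphisms. The first is one by (a), and the second because every $|\mu|<m$. They are $U$-linear when $\operatorname{Hom}_\Bbbk(\Lambda^i,-)$ is regarded as the right adjoint of $\Lambda^i\otimes-$ on $U$-modules.

The $U$-module $\Bbbk\omega$ is one-dimensional of weight zero, hence trivial. By Lemma 2, $H^n(Z_{(m)})\cong Y$ in $\mathcal P_n$, and $Z_{(m)}$ has no other cohomology.

For $X$ of degree $m$, Lemma 4 and (4) now give
$$\operatorname{Ext}^n_S(X,S\otimes Y)=\operatorname{Ext}_S^n(X,Z)=\operatorname{Hom}(X,Y).$$
Here $f\in\operatorname{Hom}(X,Y)$ corresponds to $\eta_Yf$. By construction, forgetting the coactions sends this class to $\omega\otimes f$. So forgetting is injective on this Ext group, and $\eta_Y$ is the unique class lying over $\omega\otimes1_Y$. Both stated properties follow. ∎

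**Lemma 6.** If $X,Y\in\mathcal P_n$ are finite-dimensional and homogeneous with $\deg X<\deg Y$, then $R\mathrm{Hom}_S(X,S\otimes Y)=0$.

*Proof.* The proof of Lemma 5(a) applies equally to left comodules and the first column of $A$. The graded dual of a column algebra is the coalgebra $\Lambda$, after shifting the parity in degree $r$ by $r$. Dualizing therefore gives a complex of left $\Lambda$-comodules in $\mathcal P_n$,
$$\cdots\to C_2\to C_1\to C_0=\Lambda\otimes X .$$
Its homology lies in polynomial degrees $\le\deg X$. For $j\ge1$, the term $C_j$ is a sum of comodules $\Lambda\otimes\Lambda^\lambda$ with $\lambda\in\mathbb N^{n-1}$.

For a $\Lambda$-comodule $C$, let $\Omega C$ be the Koszul complex of $S$-modules with $S\otimes C_{(r)}$ in position $-r$. Put $\Phi(C)=R\mathrm{Hom}_S(\Omega C,S\otimes Y)$, which lies in $D^{\ge0}$. The functor $\Omega$ is exact, and $\Omega(\Lambda\otimes X')\simeq X'[\deg X']$ for homogeneous $X'$.

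By Lemma 4, $\Phi(C_j)=0$ for $j\ge1$. Also $\Phi$ vanishes on comodules concentrated in degrees $<\deg Y$, so it vanishes on the homology of $C_\bullet$. Dimension shifting gives
$$\Phi(C_0)\simeq\Phi\big(\operatorname{im}(C_{j+1}\to C_j)\big)[-j]\in D^{\ge j}$$
for every $j$. Thus $\Phi(C_0)=0$. ∎

The adjunction $(\pi,\sigma)$ extends to $S$-modules. Forgetting the $S$-action commutes with $\sigma$. It also preserves injectives, since it has an exact left adjoint. So it commutes with $R\sigma$.

For a complex $M$ of $S$-modules in rank $N$, define
$$\operatorname{Kos}_dM=\operatorname{Tot}\big(\cdots\to\Lambda^2\otimes M_{(d-2)}\to V\otimes M_{(d-1)}\to M_{(d)}\big).$$
It has a finite filtration with pieces $\Lambda^i\otimes M_{(d-i)}[i]$. It is acyclic when $M=S\otimes X$ with $X$ in degrees $<d$.

**Proposition 7.** Let $Y\in\mathcal P_n$ be finite-dimensional and sincere of degree $m$. Suppose that $\operatorname{Ext}^{>0}(\Lambda^\lambda,Y)=0$ for every composition $\lambda$, of any length. Then for $a\ge1$,
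$$\operatorname{Kos}_{m+a}R\sigma(S\otimes Y)\in D^{\le n-a},$$
and $\eta_Y$ induces a surjection from $\Lambda^a\otimes\sigma Y$ onto $H^{n-a}$ of this complex.

*Proof.* Take $Z$ from Lemma 5. Let $h_k$ be the supremum of the $j$ such that $\operatorname{Ext}^j(\Lambda^\lambda,Z_{(m-k)})\ne0$ for some composition $\lambda$. By Lemma 5(b), $h_0\le n$.

Let $k\ge1$ and $|\lambda|=m-k$. Lemmas 4 and 6 give $R\mathrm{Hom}_S(\Lambda^\lambda,Z)=0$. By (4), this complex is filtered with pieces
$$R\mathrm{Hom}(\Lambda^{(i,\lambda)},Z_{(m-k+i)})[-i],\qquad0\le i\le k.$$
The piece $i=0$ must cancel against the others. So $h_k\le\max_{1\le i\le k}(h_{k-i}+i-1)$. By induction, $h_k\le n+k-1$ for $k\ge1$.

The terms $I^j$ are injective in $\mathcal P_n$. By (3), $R\sigma(I^\bullet)$ is a complex of free modules generated in degrees $\le m$, so $\operatorname{Kos}_{m+a}$ kills it. We may therefore replace $S\otimes Y$ by $Z$.

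The complex $\operatorname{Kos}_{m+a}R\sigma Z$ has pieces $\Lambda^{a+k}\otimes R\sigma Z_{(m-k)}[a+k]$ for $k\ge0$. The piece $k=0$ comes from $Z_{\ge m}$ and equals $\Lambda^a\otimes\sigma Y[a-n]$. By (3) and the bound on $h_k$, all other pieces lie in $D^{\le n-a-1}$. ∎

## 5. Proof of Theorem B

By (3) and Lemma 2, it suffices to prove the following for $0\le n<e$, every composition $\mu$ of $d$, and $N\ge\max(n,d)$:
$$R^{>0}\sigma\pi S^\mu=0,\qquad\text{and the unit }S^\mu\to\sigma\pi S^\mu\text{ is surjective.}\tag{5}$$

Use induction on $n$, then on $d$. The case $n=0$ is trivial.

Statement (5) passes to sums and summands, and it holds by (3) if $\mu$ has at most $n$ parts. Since $S^\mu$ is injective in $\mathcal P_N$, Lemma 3(b) reduces us to $\mu=(a,\beta)$ with $a>n$. Put $W=S^\beta\in\mathcal P_N$ and $Y=\pi W$.

By induction on $n$, there is an exact sequence
$$0\to Y'\to Y\to Y''\to0,\qquad Y''=R\sigma'\pi'Y,$$
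with $Y'$ sincere. The same induction shows that $R\sigma Y''$ is concentrated in position $0$ and is a quotient of $W$. Hence $\sigma Y\to\sigma Y''$ is surjective. By induction on $d$ we have $R^{>0}\sigma Y=0$, and therefore $R^{>0}\sigma Y'=0$. So Proposition 7 applies to $Y'$.

The module $Y''$ has a right resolution by sums of modules $S^\nu$ with $\nu\in\mathbb N^{n-1}$ and $|\nu|=d-a$. By (3), $\operatorname{Kos}_dR\sigma(S\otimes Y'')$ is acyclic. Thus
$$\operatorname{Kos}_dR\sigma(S\otimes Y)\simeq\operatorname{Kos}_dR\sigma(S\otimes Y')\in D^{\le n-a}.\tag{6}$$

Complete the unit to a triangle $\mathcal J\to S\otimes W\to R\sigma(S\otimes Y)$. Since $a>n$, (6) gives $\operatorname{Kos}_d\mathcal J\in D^{\le0}$.

For $r<d$, induction shows that $\mathcal J_{(r)}$ has cohomology only in position $0$. So the cone of $\mathcal J_{(d)}\to\operatorname{Kos}_d\mathcal J$ lies in $D^{\le-1}$. Hence $\mathcal J_{(d)}\in D^{\le0}$, which is statement (5) for $\mu$. ∎

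Taking $\lambda=\mu=(1^d)$ and using (2), we see that $\psi_d$ is surjective when $n<e$. By (F1) and specialization, the generic dimension of $\operatorname{End}_U(V^{\otimes d})$ lies between the dimensions of the image and the target of $\psi_d$. So all three are equal.

## 6. The kernel

Assume $n<e$. For $X\in\mathcal P_N$, let $J_n(X)$ be the kernel of $X\to\sigma\pi X$. It is the largest submodule killed by $\pi$.

**Proposition 8.** Let $Y\in\mathcal P_N$ be a finite-dimensional injective of degree $d\le N$. If $d<D_n$, then $J_n(Y)=0$. Otherwise, $J_n(Y)$ is a quotient of $M\otimes V^{\otimes(d-D_n)}$ for some finite-dimensional $M$ of degree $D_n$ with $\pi M=0$.

*Proof.* The class of such quotients is closed under sums, quotients and tensoring with $V$ on either side, by Lemma 3(c). Use induction on $n$, then on $d$. For $n=0$ the claim holds because $S^\mu$ is a quotient of $V^{\otimes d}$.

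By Lemma 3(b) and (3), we may assume that $Y=S^a\otimes W$, with $W=S^\beta$ and $a>n$. For any finite-dimensional injective $W$, Theorem B gives
$$R\sigma\pi(S\otimes W)=B(W):=(S\otimes W)/J_n(S\otimes W).$$
The connecting homomorphism then identifies $H^{-1}\operatorname{Kos}_{a+\deg W}B(W)$ with
$$\Theta(W)=\operatorname{coker}\big(V\otimes J_n(S^{a-1}\otimes W)\to J_n(S^a\otimes W)\big).$$
If $a>n+1$, then $\Theta(W)=0$ by (6), and induction on $d$ finishes the proof.

Now let $a=n+1$. Suppose $f:X\to W$ is a morphism with $\pi X$ sincere. By adjunction there is a unique morphism $\tilde\eta(f):X[-n]\to B(W)$ whose truncation is $(1\otimes\pi f)\eta_{\pi X}$. Applying $H^{-1}\operatorname{Kos}$ gives a map
$$\theta(f):\Lambda^{n+1}\otimes X\to\Theta(W).$$

Take $X=J_{n-1}(W)$, with $f$ the inclusion. Then $\pi X$ is the module $Y'$ of §5. The map $X\to\sigma Y'$ is surjective, because $W\to\sigma\pi W$ is surjective and $X$ is the preimage of $\sigma Y'$. So $\theta(f)$ is surjective, by Proposition 7 and (6). If $X=0$, we are done as before.

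Otherwise, induction on $n$ gives a surjection $M'\otimes V^{\otimes r}\to X$, where $M'$ has degree $D_{n-1}$ and $\pi M'$ is sincere. Let $\iota:M'\to W_0$ be an injective hull. Since $W$ is injective, the map $M'\otimes V^{\otimes r}\to W$ extends to $g:W_0\otimes V^{\otimes r}\to W$. This induces $\bar g:B(W_0)\otimes V^{\otimes r}\to B(W)$.

By Lemma 5(b) and the uniqueness of $\tilde\eta$,
$$\tilde\eta\big(g\circ(\iota\otimes1)\big)=\bar g\circ\big(\tilde\eta(\iota)\otimes1\big).$$
Thus the surjection $\theta(g\circ(\iota\otimes1))$ factors through the map $\Theta(W_0)\otimes V^{\otimes r}\to\Theta(W)$ induced by $g$. So $J_n(Y)$ is the sum of the images of
$$V\otimes J_n(S^n\otimes W)\qquad\text{and}\qquad J_n(S^{n+1}\otimes W_0)\otimes V^{\otimes r}.$$
The first has the required form by induction on $d$. The second has it because $n+1+D_{n-1}=D_n$. ∎

**Proposition 9.** There is an element $\mathsf r_n$ as in Theorem A such that $\ker\psi_d$ is the two-sided ideal generated by $\mathsf r_n\otimes1$ for $d\ge D$. For $d<D$, the kernel is zero.

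*Proof.* Take $N\ge\max(d,D)$. By (2),
$$\mathcal K_d:=\ker\psi_d=\operatorname{Hom}\big(V^{\otimes d},J_n(V^{\otimes d})\big).$$
This vanishes for $d<D$ by Proposition 8.

**Degree $D$.** Let $\bar\Sigma$ be the quotient of $\Sigma(N,D)$ by the ideal generated by the $1_\lambda$ with $\lambda\in\mathbb N^n$. Its modules are the modules of degree $D$ killed by $\pi$.

A maximal weight of such a module is a partition of $D$ with more than $n$ parts. By Lemma 3(a), no part $\le n$ is repeated. The only such partition is $\rho=(n+1,n,\dots,1)$. So $1_\rho$ generates $\bar\Sigma$ as an ideal, and raising operators kill $1_\rho$ in $\bar\Sigma$.

Apply (F2) and Lemma 2 in rank $n+1$. They show that $1_\rho\bar\Sigma1_\rho$ is a quotient of the Clifford superalgebra on $\bar K_1,\dots,\bar K_{n+1}$, where $\bar K_i^2=[n+2-i]_{q^2}$. Only the first of these squares can vanish. So this Clifford superalgebra has at most one nonzero proper graded ideal, and that ideal is nilpotent.

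By Morita equivalence, the graded ideals of $\bar\Sigma$ form a chain, and all proper ones are nilpotent.

Put $f=1_{(1^D)}$. Then $\mathcal K_D\cong(f\bar\Sigma f)^*$ as a bimodule. We have $\mathcal K_D\ne0$ by (F1) and specialization, so $f\neq0$ in $\bar\Sigma$. This has two consequences.

* The idempotent $f$ generates $\bar\Sigma$ as an ideal. So every simple $\bar\Sigma$-module has the weight $(1^D)$.
* The graded ideals of $\mathrm{HC}_D$ contained in $\mathcal K_D$ form a chain.

The rank of $\psi_D$ is generic, by §5. By Cramer's rule, $\mathcal K_D$ is therefore spanned by specializations of homogeneous elements of the generic kernel with coefficients in $\mathbb Z[v^{\pm1}]$. One of these lies outside the largest proper graded subideal of $\mathcal K_D$, so it generates $\mathcal K_D$. Multiplying by the dot $c_1$ if necessary makes it even.

Call the result $\mathsf r_n$. The generic kernel is the block labelled by $\rho$, so $\mathsf r_n$ is the specialization of a valid choice of $e_{\lambda(n)}$.

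**Degree $d\ge D$.** The module $V^{\otimes d}$ is projective and injective in $\mathcal P_N$. By Proposition 8, each $x\in\mathcal K_d$ factors through $M\otimes V^{\otimes(d-D)}$ for some $\bar\Sigma$-module $M$.

Every composition factor of $M$ has the weight $(1^D)$. So there are maps $P\twoheadrightarrow M\hookrightarrow P'$, where $P$ and $P'$ are sums of copies of $V^{\otimes D}$. Their composite $y$ is a matrix with entries in $\mathcal K_D$. By projectivity and injectivity of $V^{\otimes d}$, the map $x$ factors through $y\otimes1$. Hence $x$ lies in the ideal generated by $\mathsf r_n\otimes1$. ∎

## 7. Failure for $e\le n$

Assume $e\le n$. Put $r=2e$ and $d=r+\binom n2$, so that $d<D$. We show that $\psi_d$ is not injective. We may assume that $\Bbbk$ is algebraically closed. Fix $N\ge\max(d,n)$.

Let $\mathcal C\subset\mathbb Q[x_1,\dots,x_N]$ be the rational span of the characters of finite-dimensional objects of $\mathcal P_N$. It is a ring. By Lemma 1,
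$$\sum_a\operatorname{ch}S^a=\prod_i\frac{1+x_i}{1-x_i}.$$
So $\mathcal C$ contains all Schur $P$-functions $P_\lambda$ [Mac, III.8].

**Lemma 10.** The power sum $p_{2e}$ lies in $\mathcal C$.

*Proof.* We construct a Frobenius twist of the natural module; compare [BK, FS]. Put $\kappa=e$ if $q^{2e}=1$, and $\kappa=2e$ otherwise. Then $[\kappa]_{q^2}=0$. Moreover, $\kappa$ is either the order of $q^2$ or that order times the characteristic. By the $q$-binomial theorem, $\left[{\kappa\atop b}\right]_q=0$ for $0<b<\kappa$.

Let $L$ be a simple quotient of $\Lambda^\kappa$. All the $\bar K_i$ square to zero on its highest weight space $L_{\kappa\varepsilon_1}$. So this space is a line $\Bbbk u$, and it is killed by the $\bar K_i$.

Let $0<b<\kappa$. The vector $F_1^{(b)}u$ is killed by $E_1^{(b)}$, because the binomial coefficient vanishes. It is killed by $E_1^{(b-1)}\bar E_1$ by parity. Since $L$ is simple, (F2) gives $F_1^{(b)}u=0$. Then (1) gives $F_1^{(b-1)}\bar F_1u=0$. Thus $(\kappa-b,b,0,\dots)$ is not a weight of $L$.

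Suppose $L$ has a weight other than the $\kappa\varepsilon_i$, and take a maximal one. Some raising generator carries it to a weight $\kappa\varepsilon_i$. So it has exactly two nonzero entries, which we have excluded. Hence $\operatorname{ch}L=p_\kappa$. This settles the case $\kappa=2e$.

Suppose $\kappa=e$. The element $\bar K_1$ kills $L$, and so it kills $L\otimes L$. The submodule generated by $u\otimes u$ is therefore a quotient of the $U_q(\mathfrak{gl}_N)$ Weyl module of highest weight $2e\varepsilon_1$. That Weyl module has one-dimensional weight spaces. The submodule contains $F_1^{(e)}(u\otimes u)\neq0$, so its character is
$$\sum_{i\le j}x_i^ex_j^e=\tfrac12(p_e^2+p_{2e}).$$
Hence $p_{2e}\in\mathcal C$. ∎

Extend $P_\lambda$ antisymmetrically to all $\lambda\in\mathbb N^n$. We use two classical formulas [Mac, III.8]. In $n$ variables,
$$P_\lambda=\det(x_i^{\lambda_j})\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}.$$
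In $N$ variables, if $|\lambda|=d$ and $\lambda$ has at most one zero entry, the coefficient of $x_1\cdots x_d$ in $P_\lambda$ is
$$2^{d-\ell(\lambda)}\frac{d!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j},$$
where $\ell(\lambda)$ is the number of nonzero entries.

Let $\delta=(n-1,\dots,1,0)$ and
$$G=p_rP_\delta-\sum_{i=1}^nP_{\delta+r\varepsilon_i}\in\mathcal C .$$
By the first formula, $G$ vanishes when $x_{n+1}=\dots=x_N=0$.

**Lemma 11.** The coefficient of $x_1\cdots x_d$ in $G$ is nonzero.

*Proof.* The term $p_rP_\delta$ contributes nothing. By the second formula, the coefficient is a nonzero multiple of
$$s=\sum_{i=0}^{n-1}2^{-\delta_{i0}}\frac{i!}{(i+r)!}\prod_{\substack{1\le j\le n-1\\ j\ne i}}\frac{(i+r-j)(i+j)}{(i+r+j)(i-j)} .$$
The $i$-th summand is the residue at $x=i$ of
$$g(x)=\frac{2x+r}{2r\,x(x+1)\cdots(x+r)}\prod_{j=1}^{n-1}\frac{(x+r-j)(x+j)}{(x+r+j)(x-j)} .$$
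Since $e\le n$, the apparent poles at $-1,\dots,-(e-1)$ cancel against the factors $x+j$. The one at $-e$ cancels against $2x+r$. So all poles of $g$ in the half-plane $\operatorname{Re}x\ge-e$ lie among $0,\dots,n-1$.

Also $g(x)=O(|x|^{-r})$. Integrating along the line $\operatorname{Re}x=-e$ gives
$$s=\frac{(-1)^{e+1}}{2\pi r}\int_{-\infty}^{\infty}\prod_{k=1}^e\frac1{t^2+k^2}\ \prod_{j=1}^{n-1}\frac{t^2+(e-j)^2}{t^2+(e+j)^2}\,dt .$$
The integrand is positive for $t\ne0$, so $s\ne0$. ∎

By (F2), a simple polynomial module is determined by its highest weight space. That space is a simple supermodule over a Clifford superalgebra, so it is determined up to parity by the weight. Hence the simple characters are linearly independent, in every rank. The functor $\pi$ sends the simple modules that it does not kill to distinct simple modules.

Write $G=\sum m_L\operatorname{ch}L$, with $L$ running over the simple modules up to parity. Since $G$ vanishes in $n$ variables, $m_L\ne0$ implies $\pi L=0$. By Lemma 11, some such $L$ has the weight $(1^d)$.

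There is therefore a nonzero composite $V_N^{\otimes d}\twoheadrightarrow L\hookrightarrow V_N^{\otimes d}$. By (2) it is a nonzero element of $\mathrm{HC}_d$, and it acts by zero on $V_n^{\otimes d}$.

Consequently $\psi_{d'}$ is not injective for any $d'\ge d$. For $d\le d'<D$, (F1) and specialization give
$$\dim\operatorname{End}_U(V^{\otimes d'})\ge\dim\mathrm{HC}_{d'}>\dim\operatorname{im}\psi_{d'} .$$
So $\psi_{d'}$ is not surjective.

## 8. Proof of Theorem A

Section 5 proves that condition 1 implies condition 2, together with the statement about dimensions. Section 7 proves the converse and the final assertion.

By bending, condition 2 is equivalent to fullness of $\Psi_n$ on $\mathcal Q$. By bending and Proposition 9, the kernel of $\Psi_n$ on $\mathcal Q$ is the tensor ideal $\langle\mathsf r_n\rangle$ when $n<e$.

Every object of $\mathbf{Web}$ is a retract of an object of $\mathcal Q$, so both statements extend to $\mathbf{Web}$. The functor is essentially surjective by the definition of $\mathbf{Mod}_n$. ∎
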